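\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Honest Two-sided Inference on the Mixing Proportion in a Two-component Mixture Model, with Applications to Multiple Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a two-component mixture with one known component, the mixing proportion has no informative upper confidence bound, even if the likelihood ratio is monotone. We show that the $p$-values of two-sided $z$-tests and of $t$-, $\chi^2$- and $F$-tests obey a much stronger shape constraint, whatever the effect sizes, and we solve the inference problem under this constraint. We construct a tuning parameter-free two-sided interval for the identifiable mixing proportion that has finite sample coverage. At every sample size and every distribution whose mixing proportion is bounded away from one, its expected length is within a constant factor of the shortest that any honest interval can achieve at that distribution. This length is $n^{-1/2}$ up to a power of $\log n$, and it is of exact order $n^{-1/2}$ if and only if a M\"untz series converges. A closed-form estimator attains the asymptotic minimax risk, which is $4\log n/(\pi^2n)$ over the class associated with two-sided $t$-tests. The logarithmic factor remains even if the $t$- or $F$-test is known. We also treat dependent $p$-values and false discovery rate control.
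\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be i.i.d.\ with distribution function (CDF)
\begin{equation}\label{eq:model}
F=\alpha F_s+(1-\alpha)F_b,
\end{equation}
where $F_b$ is known and continuous, and $\alpha$ and $F_s$ are unknown. After a transformation we may take $F_b$ uniform on $(0,1)$. Since $F_s$ can contain a part of $F_b$, the quantity determined by $F$ is $\alpha_0$, the smallest $\alpha$ for which a representation \eqref{eq:model} exists (Genovese and Wasserman, 2004; Patra and Sen, 2016).

The main application is multiple testing. There the $X_i$ are $p$-values and $\alpha$ is the fraction of false null hypotheses. The number $1-\alpha_0$ is the smallest upper bound on the fraction of true nulls that follows from \eqref{eq:model}. It is the target of the estimators used to sharpen the procedure of Benjamini and Hochberg (1995); see Storey (2002), Langaas et al.\ (2005) and, for recent work, Gao and Roquain (2026). One would like to estimate it at close to the parametric rate and to report a confidence interval.

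Lower confidence bounds for $\alpha_0$ were given by Genovese and Wasserman (2004), Meinshausen and Rice (2006) and Patra and Sen (2016). The last paper lists two-sided intervals as its first open problem, and dependent $p$-values as another. Point estimators have mostly been analysed under finite smoothness. Swanepoel (1999) obtains the rate $n^{-2/5}$ up to logarithms, and Neuvial (2013) obtains rates of the form $n^{-m/(2m+1)}$ and applies them to Gaussian and Student statistics. Armstrong (2015) shows that one-sided inference pays an iterated logarithm for adapting to smoothness. Nguyen and Matias (2014) show that the parametric rate is available when the density of $F_s$ vanishes on an interval, a condition that the classical tests do not satisfy. Convexity, beta mixtures and multiple monotonicity have been used as models by Langaas et al.\ (2005), Ghosal et al.\ (2008) and Wang and Ghosal (2023). For $z$-values, mixture densities are known to be estimable at nearly parametric rates (Kim, 2014; Ignatiadis and Wager, 2022). The different problem of estimating $\alpha$ itself in normal mixtures has logarithmic rates (Cai and Jin, 2010).

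Our starting point is an observation of Elliott et al.\ (2022), made in order to detect $p$-hacking: the $p$-value density of a two-sided normal test is completely monotone. We extend it to the other classical tests and determine what it implies for $\alpha_0$. Our contributions are as follows.
\begin{itemize}
\item We define shape-restricted classes $\C_k$ that contain the $p$-value distributions of the classical tests for arbitrary effect sizes (Theorem~\ref{thm:shape}).
\item We give a closed-form estimator of $\alpha_0$ that is asymptotically normal and locally minimax, with the exact constant (Theorem~\ref{thm:eff}). Its rate $(\log n)^{k/2}n^{-1/2}$ is optimal even for a known $t$- or $F$-test (Theorem~\ref{thm:known}).
\item Our main result is a single finite sample two-sided interval that is optimal, up to a constant factor, at each individual distribution and each $n$ (Theorem~\ref{thm:main}). We also evaluate the optimal length (Theorem~\ref{thm:mod}).
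\item We give honest intervals under dependence, and an adaptive false discovery rate procedure whose level is estimated at the same rate (Theorems~\ref{thm:dep} and~\ref{thm:fdr}).
\end{itemize}

Section~\ref{sec:model} introduces the shape constraint. Section~\ref{sec:est} deals with estimation and Section~\ref{sec:ci} with confidence intervals. Section~\ref{sec:mt} returns to multiple testing, and Section~\ref{sec:end} concludes. All proofs are in the Appendix.

\section{The model and identifiability}\label{sec:model}
\subsection{A shape constraint satisfied by the classical tests}
We work with $Y_i=1-X_i$, whose density and CDF we denote by $g$ and $G$. Fix an integer $k\ge1$ and put $\lambda_j=2j/k$ and $e_j(y)=(\lambda_j+1)y^{\lambda_j}$ for $j\ge0$. Define
\[
\C_k=\Big\{g=\sum_{j\ge0}w_je_j:\ w_j\ge0,\ \sum_jw_j=1\Big\},
\]
and write $g_j=(\lambda_j+1)w_j$. Thus $\C_k$ consists of the densities on $(0,1)$ that are power series in $y^{2/k}$ with non-negative coefficients. It is convex and involves no smoothness constant. By Bernstein's theorem on absolutely monotone functions, $\C_2$ corresponds exactly to the completely monotone $p$-value densities. It is therefore the limit of the hierarchy that starts with decreasing and convex decreasing densities.

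\begin{thm}\label{thm:shape}
Let $X$ be the $p$-value of one of the following tests, with $\nu\ge2$ and an arbitrary, possibly random, effect size.
\begin{enumerate}
\item[(i)] A two-sided $z$-test, or a two-sided $t$-test with $\nu$ degrees of freedom. Put $k=1$.
\item[(ii)] A $\chi^2_k$-test or an $F_{k,\nu}$-test.
\item[(iii)] A one-sided $t$-test with $\nu$ degrees of freedom, the effect being zero or in the direction tested. Put $k=\nu$.
\end{enumerate}
Then $g\in\C_k$. In cases (i) and (ii), $w_0=Ee^{-\zeta}$, where $2\zeta$ is the non-centrality parameter of the $\chi^2$- or $F$-statistic (in (i), of the squared statistic). If the effect is not almost surely zero, and $\nu>2$ where $\nu$ is present, then there is $\gamma>0$ with $w_j\ge\gamma^j$ for all $j\ge1$.
\end{thm}

By convexity, $\nu$ may vary from test to test in (i) and (ii), and it need not be known.

\subsection{Identifiability and the role of the constraint}
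If $g$ is non-decreasing then $\alpha_0=1-g(0)$. On $\C_k$ this gives $\alpha_0=\alpha_0(g)=1-w_0$. So $\alpha_0$ is the mixing proportion in \eqref{eq:model} when the signal is a mixture of $e_1,e_2,\ldots$, and this representation is unique. In cases (i) and (ii), if every false null has $\zeta\ge\zeta_0$, then $\alpha_0\le\alpha\le\alpha_0/(1-e^{-\zeta_0})$. An interval for $\alpha_0$ then yields one for $\alpha$.

Fix $\beta\in(0,1/2)$. A confidence interval or bound is \emph{honest} over a class if it covers $\alpha_0(g)$ with probability at least $1-\beta$ for every $g$ in the class. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $k$ and $\beta$. We write $\|\cdot\|$ for the norm of $L_2(0,1)$.

The next lemma shows that monotonicity is not enough. Part (a) is an instance of the phenomenon studied by Donoho (1988).

\begin{lemma}\label{lem:mono}
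Let $\hat\alpha_U$ and $\hat\alpha_L$ be upper and lower bounds that are honest over all non-decreasing densities.
\begin{enumerate}
\item[(a)] $P_g(\hat\alpha_U\ge1)\ge1-\beta$ for every non-decreasing $g$.
\item[(b)] If $g\in\C_k$ has $w_0,w_1>0$, there is $c_g>0$ such that $P_g(\hat\alpha_L\le\alpha_0-c_gn^{-2/(4+k)})\ge1/2$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{remark}
Theorem 3 of Patra and Sen (2016, arXiv version) states the rate $c_n/\sqrt n$, with $c_n\to\infty$ arbitrarily slowly, for an estimator that uses no assumption on $F_s$. By their Theorem 5, that estimator is an honest lower bound for large $n$. Lemma~\ref{lem:mono}(b) thus shows that the stated rate cannot hold in that generality: for two-sided $t$-tests the error is at least of order $n^{-2/5}$. The results below recover a nearly parametric rate under the shape constraint.
\end{remark}

\section{Estimation}\label{sec:est}
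\subsection{Estimation of the mixing proportion $\alpha_0$}
Let $\upsilon_k$ be the volume of the unit ball of $\R^k$. For $T\ge1$ define
\[
\kappa_T(r)=\frac1{\upsilon_kT^k}\int_{\xi\in\R^k,\,|\xi|\le T}\cos(r\xi_1)\,d\xi,\qquad V_T=\upsilon_k^2\Big(\frac T{2\pi}\Big)^k,
\]
\[
\varphi_T(y)=\kappa_T(\artanh y^{1/k}),\qquad K_T=V_T\varphi_T .
\]
For $n\ge3$ our estimator is
\[
\hat\alpha_n=1-\frac1n\sum_{i=1}^nK_{T_n}(Y_i),\qquad T_n=\frac2\pi(\log n+2k\log\log n).
\]
For $k=1$ we have $K_T(y)=2\sin(Tr)/(\pi r)$ with $r=\artanh y$. Kernels of this type are efficient for analytic densities (Ibragimov and Has'minskii, 1982; Golubev and Levit, 1996). Here the change of variable turns the shape constraint into analyticity in a strip of known width, uniformly over $\C_k$.

\begin{lemma}\label{lem:bias}
Let $\beta_j=\int_0^1K_Te_j-\mathbf 1\{j=0\}$ and $b_T=\sup_{j\ge0}|\beta_j|$. Then $b_T\le CT^ke^{-\pi T/4}$.
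\end{lemma}

\subsection{Rate of convergence and asymptotic limit}
Put $v_n=\upsilon_k^2(\log n/\pi^2)^k$. This is $4\log n/\pi^2$ for $k=1$ and $(\log n)^2/\pi^2$ for $k=2$.

\begin{thm}\label{thm:eff}
(a) Uniformly over $\C_k$,
\[
\frac n{v_n}E_g(\hat\alpha_n-\alpha_0)^2=1-\alpha_0+o(1).
\]
Moreover $\{n/(v_n(1-\alpha_0))\}^{1/2}(\hat\alpha_n-\alpha_0)\to N(0,1)$ in distribution, uniformly over $\alpha_0\le\bar\alpha$ for any $\bar\alpha<1$.

(b) For every $g\in\C_k$ and $\delta>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\alpha}\ \sup_{g'\in\C_k:\,\sum_j|w_j'-w_j|\le\delta}\ \frac n{v_n}E_{g'}\{\tilde\alpha-\alpha_0(g')\}^2\ge1-\alpha_0(g),
\]
where the infimum is over all estimators. In particular, the minimax risk over $\C_k$ is $(1+o(1))v_n/n$.
\end{thm}

The class $\C_k$ is larger than the set of distributions generated by one given test. For $t$- and $F$-tests this costs nothing in the rate.

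\begin{thm}\label{thm:known}
Fix an $F_{k,\nu}$-test with $2\le\nu<\infty$ (for $k=1$, a two-sided $t$-test), and let the effect size distribution be arbitrary. In this model the minimax root mean squared error for $\alpha_0$, and the minimax expected length of honest intervals, are both of exact order $(\log n)^{k/2}n^{-1/2}$.
\end{thm}

\section{Confidence interval for $\alpha_0$}\label{sec:ci}
\subsection{Construction}
Let $W(x)=1+|\log x|$. For $h>0$ and a function $D$ on $(0,1)$ define
\[
\|D\|_h^2=\int_0^1\Big\{\frac{D(t)}{t\,W(t/h)}\Big\}^2dt .
\]
This is a Cram\'er--von Mises type norm focused on the scale $t\approx h$. Since $W(xx')\le W(x)W(x')$,
\begin{equation}\label{eq:compare}
\|D\|_{h'}\le W(h/h')\|D\|_h .
\end{equation}
Every $g\in\C_k$ has $G(t)\le t$. Hence the empirical CDF $\G$ of $N$ observations satisfies
\begin{equation}\label{eq:moment}
E\|\G-G\|_h^2\le\frac1N\int_0^\infty\frac{dt}{tW(t/h)^2}=\frac2N\qquad\text{for every }h>0 .
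\end{equation}

Let $n\ge4$ and $\eps=n^{-1/2}$. Let $\G^{(1)}$ and $\G^{(2)}$ be the empirical CDFs of the first $n_1=\lfloor n/2\rfloor$ observations and of the remaining $n_2$. The first half is used to choose the scale. For $m=0,1,\ldots$ put $h_m=4^{-m}$ and
\[
d_m=\inf_{g'\in\C_k}\|\G^{(1)}-G'\|_{h_m},\qquad S_m=\{g'\in\C_k:\|\G^{(1)}-G'\|_{h_m}\le d_m+\eps\}.
\]
Let $\ell_m$ be the diameter of $\alpha_0(S_m)$, and let $\hat m=\min\{m:\ell_m\le2^m\eps\}$. This is finite because $\ell_m\le1$. Our interval is
\[
I_n=\Big\{\alpha_0(g'):\ g'\in\C_k,\ \|\G^{(2)}-G'\|_{h_{\hat m}}^2\le\frac2{\beta n_2}\Big\}.
\]
Its end points are the extrema of a linear function of the weights under one convex quadratic constraint. An empty $I_n$ rejects the shape constraint at level $\beta$. The projection of a confidence set for the CDF goes back at least to Hengartner and Stark (1995), and the rule for $\hat m$ is in the spirit of Lepski (1990).

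\subsection{Optimality at every distribution}
We use the benchmark of Cai et al.\ (2013):
\[
L_n(g)=\inf\{E_g|I|:\ I\text{ is honest over }\C_k\}.
\]
The infimum allows intervals that are designed for the particular $g$. Call a finite sum $\Delta=\sum_jc_jy^{\lambda_j}$ \emph{admissible} if $c_j\ge-g_j$ for all $j\ge1$, and define the local modulus
\[
\omega(g,\eps)=\sup\{\Delta(0):\ \Delta\text{ admissible},\ \|\Delta\|\le\eps\}.
\]

\begin{thm}\label{thm:main}
For every $n\ge4$ the interval $I_n$ is honest over $\C_k$. For every $g\in\C_k$,
\[
E_g|I_n|\le C\,\omega(g,n^{-1/2})\qquad\text{and}\qquad L_n(g)\ge c\,(1-\alpha_0)^{1/2}\,\omega(g,n^{-1/2}).
\]
Consequently, if $\alpha_0<1$,
\[
L_n(g)\le E_g|I_n|\le\frac C{\sqrt{1-\alpha_0}}\,L_n(g).
\]
\end{thm}

There is no logarithmic price for adaptation. The proof rests on the following deterministic inequality. It says that, up to a constant, all the information about $\alpha_0$ is captured by a weak norm at one scale.

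\begin{lemma}\label{lem:key}
Let $g\in\C_k$ and $0<\eps\le1$, and put $\omega=\omega(g,\eps)$ and $h=(\eps/\omega)^2$. Then for every $g'\in\C_k$,
\[
|\alpha_0(g')-\alpha_0(g)|\le C\omega\,\big(1+\|G'-G\|_h/\eps\big).
\]
\end{lemma}

To prove it we show that the Mellin transform of the least favourable perturbation has only real zeros, with a bounded number in each unit interval. This forces the perturbation to be concentrated at the scale $h$.

\subsection{The optimal length}
\begin{thm}\label{thm:mod}
Let $g\in\C_k$ and $0<\eps\le1$.
\begin{enumerate}
\item[(a)] $\eps\le\omega(g,\eps)\le C\eps\{\log(e+\alpha_0/\eps)\}^{k/2}$.
\item[(b)] If $w_j\ge\alpha_0\gamma^j$ for all $j\ge1$ and some $\gamma\in(0,1)$, then $\omega(g,\eps)\ge c_\gamma\eps\{\log(e+\alpha_0/\eps)\}^{k/2}$, where $c_\gamma>0$ depends only on $k$ and $\gamma$.
\item[(c)] As $\eps\to0$, the ratio $\omega(g,\eps)/\eps$ stays bounded if $\sum_{j\ge1:\,w_j>0}1/j<\infty$, and tends to infinity otherwise.
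\end{enumerate}
\end{thm}

Take a test as in the last sentence of Theorem~\ref{thm:shape}, and fix the distribution of the non-null effects. Then $\alpha_0$ is proportional to $\alpha$ and part (b) applies. Uniformly in $n$ and in $\alpha\le\bar\alpha<1$, we obtain
\[
E_g|I_n|\asymp L_n(g)\asymp n^{-1/2}\{\log(e+\alpha\sqrt n)\}^{k/2}.
\]
By part (c), the same interval has length $O(n^{-1/2})$ at any finite mixture of the $e_j$. Examples are the global null and, for $k=2$, the Beta$(1,10)$ signal used by Patra and Sen (2016).

\section{Multiple testing problem}\label{sec:mt}
We now drop the assumption of identical distributions. Each $Y_i$ has a density in $\C_k$, and $g$ denotes the average of these densities. This covers fixed effects, for which $\alpha_0=n^{-1}\sum_i(1-e^{-\zeta_i})$ in cases (i) and (ii) of Theorem~\ref{thm:shape}. Let $\G_n$ be the empirical CDF of all $n\ge3$ observations.

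\begin{thm}\label{thm:dep}
Suppose that $\Var\G_n(t)\le\Lambda t/n$ for all $t$ and a known $\Lambda\ge1$. With $h=(\log n)^{-k}$, the interval
\[
\{\alpha_0(g'):\ g'\in\C_k,\ \|\G_n-G'\|_h^2\le2\Lambda/(\beta n)\}
\]
covers $\alpha_0(g)$ with probability at least $1-\beta$. Its expected length is at most $C(\log n)^{k/2}(\Lambda/n)^{1/2}$.

The variance condition holds if $X_i$ is computed from row $i$ of a Gaussian data matrix whose columns are independent and share a correlation matrix with largest eigenvalue at most $\Lambda$.
\end{thm}

For false discovery rate (FDR) control, fix $\rho,\pi_*\in(0,1)$, let $T=T_n$, and put
\[
\tilde\pi=\frac1{n\rho}\sum_{i:\,Y_i<\rho}K_T(Y_i/\rho),\qquad
\hat\pi=\max(\tilde\pi,\pi_*)+b_T+\frac{V_T}{n\rho}+\frac{V_T^2}{n\rho^2\pi_*}.
\]

\begin{thm}\label{thm:fdr}
Let the $p$-values be independent, and uniform under the null. The Benjamini--Hochberg procedure at level $q/\hat\pi$, with its threshold capped at $1-\rho$, has FDR at most $q$. If $1-\alpha_0\ge\pi_*$, then $E\{\hat\pi-(1-\alpha_0)\}^2\le C'(\log n)^k/n$, where $C'$ depends only on $k$, $\rho$ and $\pi_*$.
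\end{thm}

\section{Concluding remarks}\label{sec:end}
For the classical tests, two-sided inference on $\alpha_0$ is possible at a nearly parametric rate with no assumption on the effect sizes, and one interval is optimal at every distribution in $\C_k$.

The results have limits. Some restriction on $F_s$ is necessary by Lemma~\ref{lem:mono}, and ours excludes the one-sided $z$-test. For a known $z$- or $\chi^2$-test our intervals are valid, but we do not claim that the power of $\log n$ is optimal. The radius of $I_n$ comes from Markov's inequality and is conservative. We have not optimised constants or studied numerical performance. For large independent samples, the normal interval from Theorem~\ref{thm:eff} is a simpler alternative. Sharper calibration of $I_n$, and the case of an estimated $F_b$, are left open.

\appendix
\section{Proofs of theorems and lemmas}

We first record two standard facts. Write $\chi^2(g',g)=\int(g'-g)^2/g$. If $\chi^2(g',g)\le c/n$, the laws of the two samples are within $\frac12(e^c-1)^{1/2}$ in total variation. For small $c$ this is at most $1/2-\beta$. An interval with coverage $1-\beta$ at both densities then contains both values of $\alpha_0$ with $P_g$-probability at least $1/2-\beta$, so
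\begin{equation}\label{eq:twopoint}
E_g|I|\ge(1/2-\beta)\,|\alpha_0(g')-\alpha_0(g)|.
\end{equation}
Likewise, every estimator has root mean squared error at least $c|\alpha_0(g')-\alpha_0(g)|$ at one of the two densities.

Next, let $g$ be non-decreasing, $g+\Delta\ge0$ and $\|\Delta\|\le1/2$. The density $g^\Delta=(g+\Delta)/(1+\int\Delta)$ satisfies
\begin{equation}\label{eq:pert}
g^\Delta-g=\frac{\Delta-g\int\Delta}{1+\int\Delta},\qquad\chi^2(g^\Delta,g)\le\frac{4\|\Delta\|^2}{g(0)}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:shape}}
By convexity it suffices to treat a fixed effect. Put $a=k/2$ and $b=\nu/2$, and let $(a)_i$ denote the rising factorial. In each case $Y=\Pi(Z)$, where $Z$ is a statistic with null CDF $\Pi$. We first check that the likelihood ratio $r(x)$ of $Z$ is a power series with non-negative coefficients.

For an $F$-statistic $\mathsf F$ take $Z=k\mathsf F/(k\mathsf F+\nu)$. Its null law is Beta$(a,b)$ and
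\begin{equation}\label{eq:ncF}
r_\zeta(x)=e^{-\zeta}\sum_{i\ge0}\frac{\zeta^i}{i!}\frac{(a+b)_i}{(a)_i}x^i .
\end{equation}
For a $\chi^2$-test let $Z$ be half the statistic. Its null law is Gamma$(a)$, and \eqref{eq:ncF} holds with the factor $(a+b)_i$ omitted. Case (i) is the case $k=1$ of these two. For a one-sided $t$-statistic $\mathsf t$ with non-centrality $\theta\ge0$, take $Z=\frac12\{1+\mathsf t/(\nu+\mathsf t^2)^{1/2}\}$. Its null law is Beta$(a,b)$ with $a=b$. Polar coordinates give $r(x)=e^{-\theta^2/2}E\,e^{\theta\chi(2x-1)}$, where $\chi^2$ is chi-squared with $\nu+1$ degrees of freedom.

Now $g(y)=r(x(v))$, where $v=y^{1/a}=y^{2/k}$ and $x(v)=\Pi^{-1}(v^a)$. It remains to show that $x(v)$ has non-negative Taylor coefficients. We have $vx'(v)=a\Pi(x)/\Pi'(x)$. The standard series for the incomplete beta and gamma functions turn this into $vx'=xH(x)$, where respectively
\[
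H(x)=(1-x)\sum_{i\ge0}\frac{(a+b)_i}{(a+1)_i}x^i\qquad\text{and}\qquad H(x)=\sum_{i\ge0}\frac{x^i}{(a+1)_i}.
\]
As $b\ge1$, the ratios $(a+b)_i/(a+1)_i$ are non-decreasing. So in both cases $H=1+\sum_{i\ge1}H_ix^i$ with $H_i\ge0$.

Near zero, $v$ is $x$ times a positive analytic function of $x$. Hence $x(v)=\sum_{j\ge1}x_jv^j$ near zero, with $x_1>0$. Comparing coefficients shows that $(j-1)x_j$ is the coefficient of $v^j$ in $\sum_{i\ge1}H_ix(v)^{i+1}$, which involves only $x_1,\ldots,x_{j-1}$. By induction $x_j\ge0$. Since $x(v)$ is real analytic on $[0,1)$, Pringsheim's theorem shows that the series represents it on all of $[0,1)$. Thus $g\in\C_k$ and $w_0=r(0)$.

If $b>1$, and in the gamma case, $H_1>0$. From $(j-1)x_j\ge H_1\sum_{i=1}^{j-1}x_ix_{j-i}$ we get $x_j\ge x_1(H_1x_1)^{j-1}$. Also $g_j\ge r'(0)x_j$, and $r'(0)>0$ for a non-zero effect. Averaging over the effect gives the last claim. \qed

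\subsection{Proof of Lemma~\ref{lem:mono}}
(a) The density proportional to $g(y)\mathbf 1\{y>\eta\}$ is non-decreasing and has $\alpha_0=1$. It tends to $g$ in total variation as $\eta\to0$.

(b) Take $\Delta=(g(0)+\delta-g)_+$. It vanishes for $y>(\delta/g_1)^{k/2}$. So $\|\Delta\|^2=O(\delta^{2+k/2})$ and $\int\Delta=o(\delta)$ as $\delta\to0$. The density $g^\Delta$ is non-decreasing, and $\alpha_0(g^\Delta)\le\alpha_0(g)-\delta/2$ for small $\delta$. Let $\delta$ be a small multiple of $n^{-2/(4+k)}$. By \eqref{eq:pert} the two sample laws are within $1/2-\beta$ in total variation, and coverage at $g^\Delta$ gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:bias}}
Let $\Theta$ be uniform on the unit sphere of $\R^k$ and independent of $Y$. The random vector $\Theta\artanh Y^{1/k}$ has density
\[
p(x)=\upsilon_k^{-1}g(\tanh^k|x|)J(|x|),\qquad J(r)=\Big(\frac{\tanh r}r\Big)^{k-1}\sech^2r .
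\]
Note that $J\le1=J(0)$ for real $r$. Write $p_j$ for $p$ when $g=e_j$, and $\hat p_j$ for its characteristic function. Then
\begin{equation}\label{eq:fourier}
\int_0^1K_Te_j=\frac{\upsilon_k}{(2\pi)^k}\int_{|\xi|\le T}\hat p_j(\xi)\,d\xi,\qquad\upsilon_kp_j(0)=\mathbf 1\{j=0\}.
\end{equation}

The function $(\lambda_j+1)\tanh^{2j}(r)J(r)$ is even and analytic for $|\mathrm{Im}\,r|<\pi/2$. Let $z=x+i\theta u$, where $u$ is a unit vector, $\theta=\pi/4-\eta$ and $0<\eta\le1/2$. Write $r=s+it$, with $s\ge0$, for a square root of $\sum_lz_l^2$. Then $s^2-t^2=|x|^2-\theta^2$ and $|st|\le\theta|x|$. If $|t|>\theta$, the second relation would give $s\le|x|$, contradicting the first. So $|t|\le\theta$ and $|x|-1\le s\le|x|$. In particular $p_j$ extends analytically to the tube $|\mathrm{Im}\,z|<\pi/4$. Moreover
\[
|\cosh r|^2=\tfrac12(\cosh2s+\cos2t)\asymp e^{2|x|},\qquad1-|\tanh r|^2=\frac{\cos2t}{|\cosh r|^2}\ge c\eta e^{-2|x|},
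\]
and $|\tanh r/r|\le C/(1+|x|)$. Integrating in polar coordinates,
\[
\int_{\R^k}|p_j(x+i\theta u)|\,dx\le C\int_0^\infty(j+1)\exp(-cj\eta e^{-2\varrho})e^{-2\varrho}\,d\varrho\le C/\eta ,
\]
uniformly in $j$. Shift the contour in the direction $u=\xi/|\xi|$ and take $\eta=1/(2+|\xi|)$. This gives $|\hat p_j(\xi)|\le C(1+|\xi|)e^{-\pi|\xi|/4}$. Fourier inversion at zero and \eqref{eq:fourier} now give $|\beta_j|\le C\int_{|\xi|>T}|\hat p_j|\le CT^ke^{-\pi T/4}$. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}
We start with two properties of $\varphi_T$. By Plancherel's theorem, $Q_T(x)=V_T\kappa_T(|x|)^2/\upsilon_k$ is a probability density on $\R^k$. Since $J\le1$,
\begin{equation}\label{eq:phi1}
\|\varphi_T\|^2\le1/V_T .
\end{equation}
Also $\kappa_T$ is even and entire with $|\kappa_T(r)|\le e^{T|\mathrm{Im}\,r|}$, and $\artanh$ maps the unit disc onto $\{|\mathrm{Im}\,r|<\pi/4\}$. By Parseval's identity,
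\begin{equation}\label{eq:phi2}
\varphi_T(y)=\sum_{j\ge0}\varphi_{T,j}\,y^{\lambda_j},\qquad\varphi_{T,0}=1,\qquad\sum_j\varphi_{T,j}^2\le e^{\pi T/2}.
\end{equation}

(a) Let $T=T_n$, so that $V_T\sim v_n$. By Lemma~\ref{lem:bias} the bias is $O(n^{-1/2})$. Next, $EK_T(Y)^2=V_T\int Q_T\,\upsilon_kp$. For $|x|\le\delta\le1$ we have $|\upsilon_kp(x)-w_0|\le C\delta^2$, uniformly over $\C_k$. For $|x|>\delta$, the Bessel function bound $|\kappa_T(r)|\le C(Tr)^{-(k+1)/2}$ gives $Q_T(x)\le CT^{-1}\delta^{-k-1}$. Also $Q_T$ concentrates at zero as $T\to\infty$. Hence $\Var K_T(Y)=V_T(w_0+o(1))$ uniformly, which proves the first claim. Since $|K_T|\le V_T$, the Berry--Esseen theorem proves the second.

(b) We may assume $w_0>0$. Take $T=\frac2\pi(\log n-2k\log\log n)$, so that again $V_T\sim v_n$. Write $\varphi_T-\int\varphi_T=\sum_jc_jy^{\lambda_j}=:\psi$. By \eqref{eq:phi1}, $c_0\to1$ and $\|\psi\|^2\le1/V_T$. By \eqref{eq:phi2} and the Cauchy--Schwarz inequality,
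\[
M:=\sum_j\frac{|c_j|}{\lambda_j+1}\le Ce^{\pi T/4}=C\sqrt n(\log n)^{-k}.
\]
Fix $A>0$ and put $t_n=A(V_T/n)^{1/2}$. Then $\eta_n=t_nM\to0$. For $|t|\le t_n$ define
\[
g^{(t)}=(1-\eta_n)g+t_n\sum_j|c_j|y^{\lambda_j}+t\psi .
\]
This density is in $\C_k$, and its weights are within $3\eta_n$ of those of $g$ in $\ell_1$. The map $t\mapsto\alpha_0(g^{(t)})$ is affine with slope $-c_0$. The Fisher information for $t$ is at most $1/\{(1-\eta_n)w_0V_T\}$. The van Trees inequality (Gill and Levit, 1995), with the squared cosine prior on $[-t_n,t_n]$, bounds the maximal risk from below by
\[
\frac{c_0^2}{n/\{(1-\eta_n)w_0V_T\}+\pi^2/t_n^2}=\frac{v_n}n\cdot\frac{1+o(1)}{1/w_0+\pi^2/A^2}.
\]
Let $A\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:known}}
The upper bounds follow from Theorems~\ref{thm:shape}, \ref{thm:eff}, \ref{thm:main} and~\ref{thm:mod}. For the lower bound we use \eqref{eq:ncF}, and constants may depend on $\nu$. For complex $u$ with $|u|\le1/2$, put $\gamma=(1+u)/2$ and
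\[
\mu^u(d\zeta)=\gamma^{-a}\Gamma(a)^{-1}\zeta^{a-1}e^{-\zeta(1/\gamma-1)}\,d\zeta .
\]
Since $\mathrm{Re}(1/\gamma)\ge4/3$, these measures are analytic in $u$ and have bounded total variation. With $z=x/(2-x)$, termwise integration gives
\[
\int r_\zeta(x)\,\mu^u(d\zeta)=(1-\gamma x)^{-a-b}=(1-x/2)^{-a-b}(1-uz)^{-a-b}.
\]
Compare coefficients of $u^j$, using Cauchy's estimate and $(a+b)_j\ge j!$. We find that $(1-x/2)^{-a-b}z^j=\int r_\zeta\,d\mu_j$ for a real signed measure $\mu_j$ of total variation at most $C2^j$.

Let $T=\pi^{-1}\log n$ and
\[
\Delta(x)=(1-x/2)^{-a-b}\varphi_T(4^{-a}z^a)=(1-x/2)^{-a-b}\sum_j\varphi_{T,j}4^{-j}z^j .
\]
By \eqref{eq:phi2}, $\Delta=\int r_\zeta\,d\mu$ for a signed measure $\mu=\mu_+-\mu_-$ of total variation at most $Cn^{1/4}$. Also $\Delta(0)=1$. The null density is at most $Cx^{a-1}$ and $z\asymp x$, so \eqref{eq:phi1} gives $\int\Delta^2d\Pi\le C/V_T$.

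Let $t=c(V_T/n)^{1/2}$. For large $n$, the measures $t\mu_\pm$, completed by an atom at $\zeta=0$, are probability distributions for $\zeta$ with mass at least $1/2$ at zero. Their likelihood ratios are at least $1/2$ and differ by $t(\Delta-\int\Delta\,d\Pi)$. So the $\chi^2$ divergence is at most $Cc^2/n$, while the values of $\alpha_0$ differ by $t(1-o(1))$. Apply \eqref{eq:twopoint} and the sentence following it. \qed

\subsection{Proof of Lemma~\ref{lem:key}}
The constant function $\eps$ is admissible, so $\omega\ge\eps$. For admissible $\Delta$ the function $g+\Delta$ is non-decreasing, so $\omega\le1+\eps$. Let $\omega_M$ be the modulus restricted to sums over $j\le M$. Then $\omega_M\uparrow\omega$. Fix $M\ge1$ and put $h_{(M)}=(\eps/\omega_M)^2$. All constants below are independent of $M$, $g$ and $\eps$.

\emph{Step 1: the extremal perturbation.} By compactness, $\omega_M$ is attained at some $\Delta=\sum_{j=0}^Mc_jy^{\lambda_j}$, with $c_0=\omega_M$. Put $\Psi_j=\int_0^1\Delta(y)y^{\lambda_j}dy$. Slater's condition holds at $\Delta=0$, and the Karush--Kuhn--Tucker conditions give
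\[
\|\Delta\|=\eps,\qquad\Psi_0>0,\qquad\Psi_j\ge0\ \text{ and }\ c_j\Psi_j=-g_j\Psi_j\quad(1\le j\le M).
\]
Let $\mu_j=\lambda_j+1/2$ and $u(x)=e^{-x/2}\Delta(e^{-x})$ for $x\ge0$. The Laplace transform of $u$ is
\[
R(s)=\sum_{j=0}^M\frac{c_j}{s+\mu_j},\qquad\text{and }R(\mu_j)=\Psi_j .
\]
The rational function $R(s)R(-s)$ is even and vanishes at infinity. Its poles are simple, and its residue at $-\mu_j$ is $c_j\Psi_j$. Put $A_0=c_0\Psi_0>0$ and $A_j=2\mu_jg_j\Psi_j\ge0$. Then
\[
R(s)R(-s)=\frac{A_0}{1/4-s^2}-\sum_{j=1}^M\frac{A_j}{\mu_j^2-s^2}=\frac{Q(s^2)}{1/4-s^2},
\]
where
\[
Q(z)=A_\infty+\sum_{j=1}^MA_j\frac{\mu_j^2-1/4}{\mu_j^2-z},\qquad A_\infty=A_0-\sum_{j=1}^MA_j .
\]
Since $Q(-t^2)=(1/4+t^2)|R(it)|^2\ge0$, letting $t\to\infty$ shows that $A_\infty\ge0$. Now
\[
\eps^2=\sum_{j=0}^Mc_j\Psi_j=A_0-\sum_{j=1}^M\frac{A_j}{2\mu_j}\ge A_0\Big(1-\frac1{2\mu_1}\Big),
\]
so $A_0\asymp\eps^2$. Also $Q(-t^2)\le Q(0)$ and $A_0\{1-1/(4\mu_1^2)\}\le Q(0)\le A_0$. Therefore
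\begin{equation}\label{eq:sizes}
\Psi_0\asymp\frac{\eps^2}{\omega_M},\qquad\sum_{j=1}^Mg_j\Psi_j\le C\eps^2,\qquad|R(0)|\asymp\eps,\qquad|R(it)|^2\le\frac{C\eps^2}{1+t^2}.
\end{equation}

\emph{Step 2: the zeros of $R$.} Either $Q$ is a positive constant, or $\mathrm{Im}\,Q(z)$ has the sign of $\mathrm{Im}\,z$ and $Q'>0$ on the real line away from the poles. Moreover $Q>0$ on $(-\infty,\mu_1^2)$. So the zeros of $Q$ are real and simple, and they lie in $[\mu_1^2,\infty)$, with at most one in each interval $[\mu_j^2,\mu_{j+1}^2)$.

Let $z$ be a zero of $R$. It differs from $\pm1/2$, because $R(1/2)=\Psi_0>0$ and $-1/2$ is a pole. If $-z$ is not a pole of $R$, then $Q(z^2)=0$ and $z$ is simple. Otherwise $z=\mu_j$ for some $j\ge1$, and its order is at most two. Listing zeros with multiplicity, together with the poles other than $-1/2$, we obtain
\[
R(s)=\frac{R(0)}{1+2s}\prod_i\Big(1-\frac s{z_i}\Big)^{\sigma_i},\qquad\sigma_i=\pm1 .
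\]
Here the $z_i$ are real, $|z_i|\ge\mu_1>1/2$, and at most five of the $|z_i|$ lie in each $[\mu_j,\mu_{j+1})$. In particular $\sum_i|z_i|^{-5/4}\le C$.

\emph{Step 3: localisation.} Let $\tau=\sum_i\sigma_i/z_i$. Expanding the logarithms gives $\log|R(1/2)/R(0)|=-\tau/2+O(1)$. By \eqref{eq:sizes}, it follows that
\[
\tau=\log(1/h_{(M)})+O(1).
\]
Next,
\[
\frac{R'(s)}{R(s)}+\tau=-\frac2{1+2s}-\sum_i\frac{\sigma_is}{z_i(z_i-s)} .
\]
For $s=it$ we have $|s/(z_i-s)|\le|t/z_i|^{1/4}$, so the right-hand side is at most $C(1+|t|^{1/4})$ in absolute value. The function $R'+\tau R$ is the Laplace transform of $(\tau-x)u(x)$. By Plancherel's theorem and \eqref{eq:sizes},
\[
\int_0^\infty(x-\tau)^2u(x)^2dx\le C\eps^2\int_\R\frac{1+|t|^{1/2}}{1+t^2}\,dt\le C\eps^2 .
\]
In the variable $y=e^{-x}$, this and $\|\Delta\|=\eps$ give
\begin{equation}\label{eq:local}
\int_0^1\Delta(y)^2\,W(y/h_{(M)})^2dy\le C\eps^2 .
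\end{equation}

\emph{Step 4: conclusion.} Let $D=G'-G$, so that $D(y)/y=\sum_j(w_j'-w_j)y^{\lambda_j}$. For $\rho\in\{1/2,1/4\}$,
\[
\sum_{j\ge0}(w_j'-w_j)\rho^{\lambda_j}\Psi_j=\int_0^1\Delta(y)\frac{D(\rho y)}{\rho y}\,dy .
\]
By \eqref{eq:local} and the Cauchy--Schwarz inequality, the right-hand side is at most $C\eps\|D\|_{h_{(M)}}$ in absolute value. The terms with $j>M$ contribute at most $2\eps2^{-\lambda_M}$, since $|\Psi_j|\le\eps$. By \eqref{eq:sizes}, $0\le\sum_{j=1}^Mw_j\rho^{\lambda_j}\Psi_j\le C\eps^2$. Put $\delta=w_0'-w_0$ and $S_\rho=\sum_{j=1}^Mw_j'\rho^{\lambda_j}\Psi_j$. For both values of $\rho$ we have shown that
\[
|\delta\Psi_0+S_\rho|\le\eta:=C\eps\big(\|D\|_{h_{(M)}}+\eps+2^{-\lambda_M}\big).
\]
The terms of $S_\rho$ are non-negative, so $0\le S_{1/4}\le\vartheta S_{1/2}$ with $\vartheta=2^{-\lambda_1}<1$. Hence $\delta\Psi_0\le\eta$, and
\[
-\delta\Psi_0\le\eta+\vartheta S_{1/2}\le\eta+\vartheta(\eta-\delta\Psi_0).
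\]
Thus $|\delta|\le C\eta/\Psi_0\le C\eta\,\omega_M/\eps^2$. Let $M\to\infty$ and use \eqref{eq:compare}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Coverage follows from \eqref{eq:moment} and Markov's inequality, applied conditionally on the first half of the sample.

We need one consequence of \eqref{eq:pert}. Suppose that $\eps'\le1/2$ and $\omega(g,\eps')\ge2\eps'$. Choose an admissible $\Delta$ with $\|\Delta\|\le\eps'$ and $\Delta(0)\ge\frac78\omega(g,\eps')$. Then $g^\Delta\in\C_k$ and
\begin{equation}\label{eq:alt}
\alpha_0(g)-\alpha_0(g^\Delta)\ge\tfrac23\{\Delta(0)-\eps'\}\ge\tfrac14\omega(g,\eps'),\qquad\|G^\Delta-G\|_h\le6\eps'\ \text{ for all }h .
\end{equation}
The last bound uses $W\ge1$, $G(t)\le t$, and Hardy's inequality $\|t^{-1}\int_0^t\Delta\|\le2\|\Delta\|$.

\emph{Lower bound.} Assume $w_0>0$, and let $\eps'=c_1(w_0/n)^{1/2}$ with $c_1$ small. If $\omega(g,\eps')\ge2\eps'$, take $g'=g^\Delta$ as above. Otherwise take $g'=(1-\eps')g+\eps'e$, where $e=e_0$ if $w_0\le1/2$ and $e=e_1$ if $w_0>1/2$. This changes $\alpha_0$ by at least $\eps'/2$. In both cases
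\[
|\alpha_0(g')-\alpha_0(g)|\ge\tfrac14\omega(g,\eps'),\qquad\chi^2(g',g)\le Cc_1^2/n .
\]
Admissibility is preserved under multiplication by a number in $[0,1]$, so $\omega(g,\eps')\ge c_1w_0^{1/2}\omega(g,n^{-1/2})$. Now apply \eqref{eq:twopoint}.

\emph{Upper bound.} Let $\eps=n^{-1/2}$ and $\omega=\omega(g,\eps)$. Define $m^*\ge0$ by $2^{m^*}\eps\le\omega<2^{m^*+1}\eps$. By Lemma~\ref{lem:key} and \eqref{eq:compare}, for all $m\ge0$ and $g'\in\C_k$,
\begin{equation}\label{eq:anym}
|\alpha_0(g')-\alpha_0(g)|\le C\omega\,(1+|m-m^*|)\big(1+\|G'-G\|_{h_m}/\eps\big).
\end{equation}
Put $N_m=\|\G^{(1)}-G\|_{h_m}/\eps$. By \eqref{eq:moment}, $EN_m^2\le6$.

Every $g'\in S_m$ has $\|G'-G\|_{h_m}\le(2N_m+1)\eps$. So $\ell_m\le C\omega(1+|m-m^*|)(1+N_m)$. If $\hat m>m^*+r$ with $r\ge0$, then $\ell_{m^*+r}>2^{r-1}\omega$. Markov's inequality gives
\[
P(\hat m>m^*+r)\le C(1+r)^24^{-r}.
\]

Now suppose $m^*\ge1$, and take $g^\Delta$ from \eqref{eq:alt} with $\eps'=\eps$. For a given $m$, choose $\check g\in\C_k$ with $\|\G^{(1)}-\check G\|_{h_m}\le d_m+\eps/2$, and let $t=1/\{2(N_m+6)\}$. By convexity of the norm, both $(1-t)\check g+tg$ and $(1-t)\check g+tg^\Delta$ belong to $S_m$. Hence $\ell_m\ge\omega/\{8(N_m+6)\}$. If $\hat m=m^*-r$ with $r\ge1$, then $\ell_{m^*-r}\le2^{-r}\omega$, and so $N_{m^*-r}+6\ge2^{r-3}$. This event has probability at most $C4^{-r}$.

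The two tail bounds give $E|\hat m-m^*|\le C$. Every $g'$ in the set defining $I_n$ satisfies
\[
\|G'-G\|_{h_{\hat m}}\le\{2/(\beta n_2)\}^{1/2}+\|\G^{(2)}-G\|_{h_{\hat m}} .
\]
Given the first half of the sample, the right-hand side has mean at most $C\eps$. By \eqref{eq:anym}, $E|I_n|\le C\omega\,E(1+|\hat m-m^*|)\le C\omega$. \qed

\subsection{Proof of Theorem~\ref{thm:mod}}
(a) We have seen that $\omega\ge\eps$. Let $\Delta$ be admissible, with $\|\Delta\|\le\eps$ and $c_0\ge0$. Put $w_j'=w_j+c_j/(\lambda_j+1)\ge0$ for $j\ge1$. Then $\sum_{j\ge1}w_j'\le\alpha_0+\eps$, and
\[
\int K_T\Delta=c_0(1+\beta_0)+\sum_{j\ge1}(w_j'-w_j)\beta_j .
\]
By \eqref{eq:phi1}, $c_0(1-b_T)\le\eps V_T^{1/2}+b_T(2\alpha_0+\eps)$. Take $T=C\log(e+\alpha_0/\eps)$, with $C$ so large that $b_T\le1/\{2(e+\alpha_0/\eps)\}$ by Lemma~\ref{lem:bias}.

(b) If $\alpha_0/\eps$ is bounded, use $\omega\ge\eps$. Otherwise let $\rho=\gamma^{k/2}$ and $\Delta(y)=\eps(\rho V_T)^{1/2}\varphi_T(\rho y)$. By \eqref{eq:phi1} and \eqref{eq:phi2}, $\|\Delta\|\le\eps$ and $|c_j|\le\eps V_T^{1/2}e^{\pi T/4}\gamma^j$. With $T=c\log(\alpha_0/\eps)$, this is at most $\alpha_0\gamma^j\le g_j$ for $j\ge1$. The series for $\Delta$ converges uniformly, so truncation gives $\omega\ge\Delta(0)=\eps(\rho V_T)^{1/2}$.

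(c) Let $S=\{j\ge1:w_j>0\}$. For finite $S'\subset S$, the $L_2$ distance from $1$ to the span of $\{y^{\lambda_j}:j\in S'\}$ is $\prod_{j\in S'}\lambda_j/(\lambda_j+1)$. This is M\"untz's formula (Borwein and Erd\'elyi, 1995, Section 4.2). Small multiples of the residual are admissible, so
\[
\liminf_{\eps\to0}\frac{\omega(g,\eps)}\eps\ge\prod_{j\in S'}\Big(1+\frac1{\lambda_j}\Big).
\]
This settles the divergent case.

In the convergent case, the Blaschke product $B(s)=\prod_{j\in S}(\mu_j-s)/(\mu_j+s)$ converges in the right half-plane, and $B(1/2)>0$. By the Paley--Wiener theorem, $B(s)^2/(s+1/2)$ is the Laplace transform of a real $u\in L_2(0,\infty)$. Put $\psi(y)=y^{-1/2}u(-\log y)$. Then $\int\psi y^{\lambda_j}dy=B(\mu_j)^2/(\lambda_j+1)$, which is non-negative and vanishes for $j\in S$. An admissible $\Delta$ has $c_j\ge0$ for $j\notin S\cup\{0\}$. Hence $c_0B(1/2)^2\le\int\psi\Delta\le\|\psi\|\eps$. \qed

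\subsection{Proof of Theorem~\ref{thm:dep}}
As in \eqref{eq:moment}, $E\|\G_n-G\|_h^2\le2\Lambda/n$, which gives coverage. For the length we may assume that $\eps=(\Lambda/n)^{1/2}\le1$. Let $h_g=\{\eps/\omega(g,\eps)\}^2$. By Lemma~\ref{lem:key} and \eqref{eq:compare}, the expected length is at most $C\eps h_g^{-1/2}W(h_g/h)$. Theorem~\ref{thm:mod}(a) gives $h_g\ge ch$. Since $x^{-1/2}W(x)$ is bounded for $x\ge c$, the expected length is at most $C\eps h^{-1/2}$.

For the last claim, let $\Sigma$ be the correlation matrix. Expand $\mathbf 1\{Y_i\le t\}$ in orthonormal Hermite polynomials of the standardised row $i$, with coefficients $a_{i,\mathbf m}$. Then
\[
n^2\Var\G_n(t)=\sum_{\mathbf m\ne0}\sum_{i,i'}(\Sigma_{ii'})^{|\mathbf m|}a_{i,\mathbf m}a_{i',\mathbf m}.
\]
By Schur's product theorem, every entrywise power of $\Sigma$ has largest eigenvalue at most $\Lambda$. So the sum is at most $\Lambda\sum_i\Var\mathbf 1\{Y_i\le t\}\le\Lambda nt$. \qed

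\subsection{Proof of Theorem~\ref{thm:fdr}}
We use Theorem 3.1(ii) of Gao and Roquain (2026). It states that if the $p$-values are independent and $\hat\pi$ does not depend on the values of those below the cap, then the FDR is at most $(q/n)\sum_{i\text{ null}}E(1/\hat\pi^{(i)})$. Here $\hat\pi^{(i)}$ is computed with $X_i$ replaced by zero.

We have $E\tilde\pi=\int K_T(y)g(\rho y)\,dy$, which is within $b_T$ of $w_0$. Replacing $X_i$ by zero changes $\tilde\pi$ by at most $V_T/(n\rho)$. Put $\sigma^2=V_T^2/(n\rho^2)$. Then $\hat\pi^{(i)}\ge\pi_*$, its variance is at most $\sigma^2$, and its mean $m$ is at least $w_0+\sigma^2/\pi_*$. From the identity $1/x=1/m-(x-m)/m^2+(x-m)^2/(m^2x)$ we get
\[
E(1/\hat\pi^{(i)})\le(m+\sigma^2/\pi_*)/m^2\le1/w_0 .
\]
There are at most $nw_0$ true nulls, so the FDR is at most $q$.

Finally, $g\le1/(1-\rho)$ on $[0,\rho]$, so \eqref{eq:phi1} gives $\Var\tilde\pi\le V_T/\{n\rho(1-\rho)\}$. The bias of $\tilde\pi$ and the three added terms are $O(n^{-1/2})$. Taking the maximum with $\pi_*\le w_0$ does not increase the error. \qed

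\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Armstrong, T. (2015). Adaptive testing on a regression function at a point. \emph{Ann. Statist.} 43.
\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Statist. Soc. B} 57.
\item Borwein, P. and Erd\'elyi, T. (1995). \emph{Polynomials and Polynomial Inequalities}. Springer.
\item Cai, T. T. and Jin, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38.
\item Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.} 41.
\item Donoho, D. L. (1988). One-sided inference about functionals of a density. \emph{Ann. Statist.} 16.
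\item Elliott, G., Kudrin, N. and W\"uthrich, K. (2022). Detecting $p$-hacking. \emph{Econometrica} 90.
\item Gao, Z. and Roquain, E. (2026). On min-Storey estimators for multiple testing and conformal novelty detection. arXiv:2603.17984.
\item Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} 32.
\item Ghosal, S., Roy, A. and Tang, Y. (2008). Posterior consistency of Dirichlet mixtures of beta densities in estimating positive false discovery rates. arXiv:0805.2264.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1.
\item Golubev, Y. K. and Levit, B. Y. (1996). Asymptotically efficient estimation for analytic distributions. \emph{Math. Methods Statist.} 5.
\item Hengartner, N. W. and Stark, P. B. (1995). Finite-sample confidence envelopes for shape-restricted densities. \emph{Ann. Statist.} 23.
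\item Ibragimov, I. A. and Has'minskii, R. Z. (1982). On a density estimation within a class of entire functions. \emph{Teor. Veroyatnost. i Primenen.} 27.
\item Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric empirical Bayes analysis. \emph{J. Amer. Statist. Assoc.} 117.
\item Kim, A. K. H. (2014). Minimax bounds for estimation of normal mixtures. \emph{Bernoulli} 20.
\item Langaas, M., Lindqvist, B. H. and Ferkingstad, E. (2005). Estimating the proportion of true null hypotheses, with application to DNA microarray data. \emph{J. R. Statist. Soc. B} 67.
\item Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.
\item Meinshausen, N. and Rice, J. (2006). Estimating the proportion of false null hypotheses among a large number of independently tested hypotheses. \emph{Ann. Statist.} 34.
\item Neuvial, P. (2013). Asymptotic results on adaptive false discovery rate controlling procedures based on kernel estimators. \emph{J. Mach. Learn. Res.} 14.
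\item Nguyen, V. H. and Matias, C. (2014). On efficient estimators of the proportion of true null hypotheses in a multiple testing setup. \emph{Scand. J. Statist.} 41.
\item Patra, R. K. and Sen, B. (2016). Estimation of a two-component mixture model with applications to multiple testing. \emph{J. R. Statist. Soc. B} 78; arXiv:1204.5488.
\item Storey, J. D. (2002). A direct approach to false discovery rates. \emph{J. R. Statist. Soc. B} 64.
\item Swanepoel, J. W. H. (1999). The limiting behavior of a modified maximal symmetric $2s$-spacing with applications. \emph{Ann. Statist.} 27.
\item Wang, K. and Ghosal, S. (2023). Bayesian inference for $k$-monotone densities with applications to multiple testing. arXiv:2306.05173.
\end{list}
\end{document}
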